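\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\begin{document}

\title{Parametrization-free limits on nuclear gluons in NLO DGLAP evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The error bands of nuclear parton distributions depend on the fit function, above all for small-$x$ gluons. We derive limits that hold for every input shape, at next-to-leading order (NLO) in the $\overline{\rm MS}$ scheme. Although the kernel $P_{qg}$ is not positive, we prove that the evolved gluon is a monotone function of the quark-singlet and gluon inputs for evolution from $1.3$~GeV up to about $1$~TeV. The exact range of the nuclear gluon ratio, over all inputs in a given band, therefore follows from evolving the two edges of the band. This sets a floor under gluon shadowing which the sum rules cannot raise. Monotonicity fails for quarks, and for gluons after a much longer evolution.
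\end{abstract}

\section{Introduction}

Hard scattering on nuclei shows that the partons of a bound nucleon are distributed differently from those of a free one. A global analysis encodes this in ratios $R_i(x,Q_0^2)$, evolves the nuclear parton distributions (nPDFs) with the DGLAP equations and fits the ratios to data.

Eskola, Kolhinen, Paukkunen and Salgado \cite{EKPS} performed such an analysis at leading order (LO), with Hessian errors. They warned that their small-$x$ band reflects the fit function and the sum rules rather than data. They also asked whether gluon shadowing might be much stronger than that band allows, as the BRAHMS data \cite{BRAHMS} suggested. Three lines of work bear on this question:
\begin{itemize}
\item
Later fits added RHIC data \cite{EPS08} and LHC data \cite{EPPS21,nNNPDF,nCTEQ26}. Most are now at NLO, and some are at NNLO \cite{TUJU}. Their bands still refer to a chosen family of functions, and \cite{nCTEQ26} finds that parametrization bias had made earlier bands too narrow.
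\item
LO evolution is a probabilistic process \cite{DP,CQ}, so it preserves inequalities between inputs. The resulting weakening of shadowing with $Q^2$ is well known, see e.g.\ \cite{LC}.
\item
Beyond LO the same argument needs all kernels to be non-negative at $z<1$, and their signs have been examined numerically \cite{BLT,CC}. Positivity of $\overline{\rm MS}$ densities is discussed in \cite{CFH,CRS,CFGH}. Ref.~\cite{Rainaldi} characterizes the transformations that keep every flavour positive, and applies this to evolution.
\end{itemize}
At NLO the standard argument breaks down, because $P_{qg}\to-\infty$ as $z\to1$. This is harmless for a smooth fit function, but it cannot be ignored if arbitrary inputs are allowed.

Here we prove that the gluon nevertheless obeys an exact comparison principle at NLO. To our knowledge this theorem, and the parametrization-free NLO band that follows from it, are new. We do not present a new fit. We show what limits on the input imply at higher scales when no functional form is assumed.

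\section{The framework}

Let $\Sigma=\sum_q(q+\bar q)$ and let $g$ be the gluon density. For $f_\Sigma=\Sigma$ and $f_G=g$ we write
\begin{equation}
f_i^A(x,Q^2)=R_i(x,Q^2)\,f_i^p(x,Q^2),
\end{equation}
where the free-proton input $f^p_i(x,Q_0^2)$ is non-negative. Put $a=\alpha_s/2\pi$, $b=an_f/2$ and $dt=a\,d\ln Q^2$, with $t=0$ at $Q_0^2$ and $t=T$ at the final scale. We consider exact solutions of
\begin{equation}\label{dglap}
\partial_t\Sigma=P_{qq}*\Sigma+P_{qg}*g,\qquad
\partial_t g=P_{gq}*\Sigma+P_{gg}*g,
\end{equation}
with the $\overline{\rm MS}$ kernels $P=P^{(0)}+aP^{(1)}$ \cite{CFP,EV} listed in the appendix. Throughout,
\[
y=\ln(1/z),\qquad w=1-z,\qquad L=\ln(1/w).
\]
The Mellin convolution $*$ is then the ordinary convolution in $y$, and Mellin moments are Laplace transforms. We assume
\begin{equation}\label{cond}
n_f\in\{3,4,5\},\qquad \alpha_s\le\pi/8,\qquad n_f\alpha_s\le\pi/2 ,
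\end{equation}
so that $a\le1/16$, $b\le1/8$ and $b\le5a/2$. The number $n_f$ may change at quark-mass thresholds, where $\Sigma$ and $g$ are continuous at NLO.

The difference $P_{gg}-P_{qq}$ has the singular part $c\,[1/(1-z)]_++B\,\delta(1-z)$, where
\begin{equation}
c=\tfrac{10}3\theta,\qquad
\theta=1+\left(\tfrac{67}6-3\zeta_2\right)a-\tfrac{10}9b\ \ge\ 1+3.45a .
\end{equation}
We measure the length of the evolution by
\begin{equation}
D(t,s)=\int_s^t c\,dt' .
\end{equation}
For the two-loop coupling, $\theta/(1+a\beta_1/2\beta_0)\le1+1.01a$ and $\beta_0\ge23/3$. Hence
\[
D(T,0)\le\tfrac{20}{23}\left[\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)}+0.064\right],
\]
and $D(T,0)\le4/3$ as long as the coupling has fallen by at most a factor $4.3$. For the usual choice $Q_0=1.3$~GeV, with $\alpha_s(Q_0^2)\approx0.37$, this covers scales up to about $1$~TeV, and (\ref{cond}) holds.

The propagator of a diagonal kernel is $U(t,s)=\exp_*\int_s^tP\,dt'$. It is a non-negative measure if $P\ge0$ for $y>0$. Indeed, on moving the jumps with $y<\eta$ into the $\delta$-term one gets an exponential series of non-negative terms, and one then lets $\eta\to0$. The Dyson series in the off-diagonal kernels converges on every bounded range of $y$ and gives the unique solution of (\ref{dglap}).

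For $f\ge0$ put $\|f\|=\int f\,dy$ and $[f]=\sup_y yf(y)$. Since multiplication by $y$ obeys the Leibniz rule for $*$,
\begin{equation}\label{norms}
[f_1*f_2]\le[f_1]\,\|f_2\|+\|f_1\|\,[f_2],\qquad
\|\exp_*f\|=e^{\|f\|},\qquad [\exp_*f]\le[f]\,e^{\|f\|}.
\end{equation}
We use two families of functions,
\[
I_\alpha(y)=\frac{y^{\alpha-1}}{\Gamma(\alpha)},\qquad
h_\alpha(y)=64^\alpha e^{-64y}I_\alpha(y),
\]
with transforms $N^{-\alpha}$ and $(1+N/64)^{-\alpha}$. Note that $\|h_\alpha\|=1$ and, by Stirling's bound, $[h_\alpha]\le\sqrt{\alpha/2\pi}$. The properties of the kernels that we need are proved in the appendix:

\medskip\noindent
{\bf Lemma.} {\it Under (\ref{cond}), for $0<z<1$:

(a) $P_{qq}\ge0.9/y$.

(b) $P_{gg}-P_{qq}\ge c/y+0.6\,e^y-\varepsilon$, where $\varepsilon=2.5z^2+a(41z^3+29z^2L)$ satisfies $[\varepsilon]\le1.3$ and $\|\varepsilon\|-B+\gamma_Ec\le2$.

(c) $0\le P_{gq}\le\frac92e^y+\frac2{35}h_{2/3}$.

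(d) $P_{qg}\ge-\frac16h_{2/3}$, and $\int_0^{z_1}z^4P_{qg}\,dz\ge0$ for all $z_1\le1$.}

\section{Results \& error analysis}

{\bf Theorem.} {\it Assume (\ref{cond}) and $D(T,0)\le4/3$. For every input $\Sigma_0\ge0$, $g_0\ge0$ with finite momentum, and for all $x$,}
\begin{equation}\label{thm}
g(x,Q^2)\ge0,\qquad \int_0^x d\xi\,\xi^4\,\Sigma(\xi,Q^2)\ge0 .
\end{equation}
No smoothness of the input is required. In particular, the entries $E_{G\Sigma}$ and $E_{GG}$ of the NLO evolution operator are non-negative.

\medskip\noindent
{\bf Corollary.} {\it Under the same conditions, suppose that $R_i^-\le R_i\le R_i^+$ at $Q_0^2$, for $i=\Sigma,G$ and all momentum fractions. Let $R_G^\pm(x,Q^2)$ be the gluon ratios evolved from the inputs $R_i^\pm f_i^p$. Wherever $g^p(x,Q^2)>0$, the set of possible values of $R_G$ is exactly
\begin{equation}\label{band}
R_G^-(x,Q^2)\le R_G(x,Q^2)\le R_G^+(x,Q^2).
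\end{equation}
Suppose further that the input is only required to be non-negative below some $x_0\ge x$, and that the lower edge carries momentum less than one. Then the lower limit is attained by an input obeying the momentum and valence-number sum rules.}

\medskip\noindent
{\it Proof of the corollary.} By linearity,
\begin{equation}\label{avg}
R_G(x,Q^2)=\sum_{i=\Sigma,G}\int_x^1\frac{d\xi}{\xi}\,
\frac{E_{Gi}(x/\xi)\,f_i^p(\xi,Q_0^2)}{g^p(x,Q^2)}\;R_i(\xi,Q_0^2).
\end{equation}
The weights sum to one, and they are non-negative by the theorem. This gives (\ref{band}), and convex combinations of the two edges fill the interval. Partons at $\xi<x$ do not enter (\ref{avg}). Starting from the lower edge, one can fix the valence numbers by adding quarks or antiquarks at very small $\xi$, at an arbitrarily small cost in momentum. The remaining momentum can be given to gluons at $\xi<x$. \hfill Q.E.D.

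\medskip
The second inequality in (\ref{thm}) gives the analogue of (\ref{band}) for the quark singlet averaged with the weight $\xi^4$.

\subsection{Proof of the theorem}

The only dangerous process is the loop $g\to q\to g$, which can have a negative weight. We set aside part of the direct splitting $g\to g$ and show that it compensates the loop. The difficulty is that the intermediate quark radiates less than a gluon, so that near $z=1$ the loop is enhanced by $y^{-D}$.

\medskip\noindent
{\it Step 1: a majorant for the loop.} By (c) and (d), at any two times,
\begin{equation}\label{loop}
P_{gq}(t)*P_{qg}(s)\ge-\Lambda,\qquad
\Lambda=\tfrac34\,e^y*h_{2/3}+\tfrac1{105}\,h_{4/3}.
\end{equation}
For $0<D<4/3$, $D\ne1$, we construct $M_D\ge0$ such that
\begin{equation}\label{MD}
\left(\tfrac34\,e^y*h_{2/3}+M_D\right)*I_D\ge\Lambda,\qquad
\|M_D\|\le m(D),\qquad [M_D]\le0.7\,m(D),
\end{equation}
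where $m(D)=\frac34+1.36\cdot64^{D-1}$.

For $0<d<1$ let $\phi_d$ be the function with transform
\[
\frac{N^d-1}{N-1}=\frac{\sin\pi d}{\pi}\int_0^\infty\frac{v^d\,dv}{(1+v)(N+v)} .
\]
It is a mixture of exponential densities, with $\|\phi_d\|=1$ and $[\phi_d]\le1/e$. We have
\begin{equation}\label{two}
(e^y+\phi_d)*I_d=e^y,\qquad
64^{\sigma}h_{\alpha-\sigma}*I_\sigma\ge h_\alpha\quad(0<\sigma<\alpha).
\end{equation}
The first relation is read off from the transforms. The second holds because $(1+64/N)^\sigma$ is the transform of $\exp_*\{\sigma(1-e^{-64y})/y\}$, which is $\delta(y)$ plus a non-negative function. Now take
\[
M_D=\frac{64^D}{105}\,h_{4/3-D}+\frac34
\begin{cases}
h_{2/3}*\phi_D, & D<1,\\
h_{2/3}*\phi_{D-1}+64^{D-1}h_{5/3-D}, & D>1.
\end{cases}
\]
For $D<1$ the first inequality in (\ref{MD}) follows directly from (\ref{two}). For $D>1$ it follows from
\[
(e^y+\phi_{D-1})*I_D=e^y-I_1,\qquad
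64^{D-1}h_{5/3-D}*I_D\ge h_{2/3}*I_1 .
\]
The other two inequalities follow from (\ref{norms}), since $\frac34+\frac{64}{105}<1.36$ and $(3\pi)^{-1/2}+1/e<0.7$. The excluded values of $D(t,s)$ occur only at isolated $s$ and do not affect the integrals below.

\medskip\noindent
{\it Step 2: the part of $P_{gg}$ to be set aside.} For a function $\kappa(t,y)\ge0$ define
\begin{equation}
\Omega(t,s)=e^{-\int_s^t(B-\gamma_Ec)\,dt'}\exp_*\!\int_s^t(\varepsilon+\kappa)\,dt',\qquad
({\cal F}\kappa)(t)=\int_0^tds\,M_{D(t,s)}*\Omega(t,s).
\end{equation}
Suppose that
\begin{equation}\label{ind}
\int_0^T\|\kappa\|\,dt\le0.16,\qquad \int_0^T[\kappa]\,dt\le0.24 .
\end{equation}
Since $c\ge10/3$, we have $|ds|\le0.3\,|dD|$ and $T\le0.4$. By (b) and (\ref{norms}),
\[
\|\Omega\|\le e^{0.6D+0.16},\qquad [\Omega]\le(0.52+0.24)\|\Omega\| .
\]
Therefore $\|{\cal F}\kappa\|\le\mu(t)$ and $[{\cal F}\kappa]\le1.5\,\mu(t)$, where $\mu(t)=\int_0^tds\,m(D)\,e^{0.6D+0.16}$. Integrating the exponentials gives
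\begin{align}
\mu(t)&\le0.3\,e^{0.16}\int_0^{4/3}m(D)\,e^{0.6D}dD<1.44,\nonumber\\
\int_0^T\mu\,dt&\le0.09\,e^{0.16}\int_0^{4/3}\left(\tfrac43-D\right)m(D)\,e^{0.6D}dD<0.151,\nonumber\\
\tfrac34\int_0^t\|\Omega\|\,ds&\le0.225\,e^{0.16}\int_0^{4/3}e^{0.6D}dD<0.54 .\label{tail}
\end{align}
Thus ${\cal F}\kappa$ again obeys (\ref{ind}). The map ${\cal F}$ is monotone, so its iterates starting from zero increase to a fixed point $\kappa={\cal F}\kappa$. This fixed point obeys (\ref{ind}) and $[\kappa]\le2.16$. We use it from now on and set
\begin{equation}
P'=P_{gg}-0.6\,e^y-\kappa .
\end{equation}
By (a) and (b), $yP'\ge0.9+\frac{10}3-1.3-2.16>0$ for $y>0$. Hence the propagator $U'$ of $P'$ is non-negative, as is the propagator $U_q$ of $P_{qq}$.

By (b), the moments of $P'+\varepsilon+\kappa-P_{qq}$ are $B-c(\ln N+\gamma_E)$ plus the moments of a non-negative, locally integrable function. Exponentiating this statement gives
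\begin{equation}\label{dom}
\Omega(t,s)*U'(t,s)\ge U_q(t,s)*I_{D(t,s)} .
\end{equation}
Define $H(t,s)=(\frac34e^y*h_{2/3}+M_{D(t,s)})*\Omega(t,s)\ge0$. Then (\ref{loop}), (\ref{MD}) and (\ref{dom}) imply
\begin{equation}
K(t,s)\equiv H(t,s)*U'(t,s)+P_{gq}(t)*U_q(t,s)*P_{qg}(s)\ge0 .
\end{equation}
Moreover $e^y*f\le\|f\|e^y$ for $f\ge0$, so (\ref{tail}) and $\kappa={\cal F}\kappa$ imply
\begin{equation}
\rho(t)\equiv0.6\,e^y+\kappa(t)-\int_0^tH(t,s)\,ds\ge0 .
\end{equation}

\noindent
{\it Step 3: an equation with non-negative kernels.} Write $\partial_tg=P'*g+J$, where $J=(0.6e^y+\kappa)*g+P_{gq}*\Sigma$. For any $s\le t$,
\begin{align}
g(t)&=U'(t,s)*g(s)+\int_s^tdt'\,U'(t,t')*J(t'),\label{gD}\\
\Sigma(t)&=U_q(t,0)*\Sigma_0+\int_0^tds'\,U_q(t,s')*P_{qg}(s')*g(s').\label{SD}
\end{align}
In $J$ we substitute $0.6e^y+\kappa=\rho+\int_0^tH\,ds$. We use (\ref{gD}) in each term $H(t,s)*g(t)$, and (\ref{SD}) for $\Sigma$. The result is
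\begin{align}
J(t)={}&P_{gq}(t)*U_q(t,0)*\Sigma_0+\rho(t)*g(t)+\int_0^tds\,K(t,s)*g(s)\nonumber\\
&+\int_0^tds\int_s^tdt'\,H(t,s)*U'(t,t')*J(t').
\end{align}
Eliminating $g$ by (\ref{gD}) with $s=0$ leaves a Volterra equation for $J$. Its source and kernel are non-negative, and their masses on any bounded range of $y$ are bounded uniformly in time. Its Neumann series therefore converges to the unique solution, and $J\ge0$. By (\ref{gD}), $g\ge0$ at all $t\le T$.

Finally, for any $f\ge0$,
\[
\int_0^xd\xi\,\xi^4(P_{qg}*f)(\xi)=\int_0^1d\xi\,\xi^4f(\xi)\int_0^{\min(1,x/\xi)}dz\,z^4P_{qg}(z)\ge0
\]
by (d). Applying this in (\ref{SD}) with $f=U_q*g$ proves the second inequality in (\ref{thm}). \hfill Q.E.D.

\subsection{Limits of validity}

Neither the averaging of the quarks nor a restriction on $D$ can be dispensed with.

\medskip\noindent
{\bf Proposition.} {\it Take $\Sigma_0=0$ and any non-zero $g_0\ge0$ with finite momentum. For every $T>0$ the evolved $\Sigma$ is negative somewhere. If $D(T,0)\ge2$, so is the evolved $g$.}

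\medskip\noindent
{\it Proof.} Let $\ell=\ln N\to\infty$. Uniformly in $t$, the moments behave as
\[
P_{qg}\simeq-\tfrac53n_fa\,\frac{\ell^2}N,\qquad
P_{gq}\simeq\tfrac{20}9a\,\frac{\ell^2}N,\qquad
P_{gg}-P_{qq}=-c\ell+O(1).
\]
Divide the Dyson series by the moment of $U_q(T,0)$. The terms with at least $k$ off-diagonal kernels sum to $O(\ell^{2k}/N^k)$. In the lowest terms, each time integral over a gluon segment gives a factor of order $1/\ell$.

In $E_{\Sigma G}$, the $k=1$ term is therefore negative and of order $\ell/N$, while the rest is $O(\ell^6/N^3)$. In $E_{GG}$, the $k=0$ term is $O(N^{-D})$, the $k=2$ term is negative and of order $\ell^2/N^2$, and the rest is $O(\ell^8/N^4)$. In both cases stated, a high moment of the evolved density is negative. \hfill Q.E.D.

\medskip
Three further restrictions should be kept in mind. First, we have not located the threshold between $D=4/3$ and $D=2$. Second, the NNLO kernel $P_{gg}$ is negative at very small $z$ \cite{VMV}, and we make no claim at that order. Third, (\ref{band}) takes the input limits as given, and they must hold at all $\xi\ge x$ simultaneously. A pointwise Hessian band does not by itself guarantee this.

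\section{How strong can gluon shadowing be?}

Suppose that $R_\Sigma,R_G\ge r\ge0$ at $Q_0^2$ for $\xi\ge x_0$, and that only positivity is known below $x_0$. By the corollary the exact floor is
\begin{equation}\label{floor}
R_G(x,Q^2)\ge r\,W(x,Q^2;x_0).
\end{equation}
Here $W$ is the gluon ratio evolved from the proton input cut off below $x_0$, which takes one run of a standard NLO code.

A lower bound on $W$ can be read from the proton gluon alone. Let $F_i=xf_i^p$, continued by zero for $x>1$. Choose $\lambda>1$ and $C>0$ such that $F_i(\xi)\le CF_i(\lambda\xi)$ at $Q_0^2$, for both $i$ and all $\xi<x_0$. Then the cut-off input is at least $F_i(\xi)-CF_i(\lambda\xi)$ for all $\xi$. Evolution commutes with a rescaling of $x$, so the theorem gives
\begin{equation}\label{shift}
W(x,Q^2;x_0)\ge1-C\,\frac{F_G(\lambda x,Q^2)}{F_G(x,Q^2)} .
\end{equation}

As an illustration we take the Les Houches benchmark proton \cite{LH}, with $n_f=4$, $Q_0^2=2\,{\rm GeV}^2$, $\alpha_s(Q_0^2)=0.35$ and
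\begin{align*}
x^{0.1}F_G&=1.7(1-x)^5,\\
x^{0.1}F_\Sigma&=0.46557(1-x)^6(2-x)+x^{0.9}(1-x)^3\,[5.1072+3.06432(1-x)].
\end{align*}
For $x_0\le0.01$ choose
\[
\lambda=0.1/x_0,\qquad C=\lambda^{0.1}\,[(1-x_0)/0.9]^5 .
\]
The gluon condition holds because $(1-\xi)/(1-\lambda\xi)$ increases with $\xi$. The singlet condition holds because $C>1.6\lambda^{0.1}$, while $x^{0.1}F_\Sigma\le1.07$ for $x\le0.01$ and $x^{0.1}F_\Sigma\ge0.93$ for $x\le0.1$. At $Q=100$~GeV the coupling is $0.111$, so the theorem applies. Inserting the published NLO gluon into (\ref{shift}) gives table~\ref{tab}.

\begin{table}[h]
\caption{\label{tab}Lower bounds (\ref{shift}) on $W$ at $Q=100$~GeV, rounded down. The first row is the benchmark NLO gluon of \cite{LH}.}
\centering
\begin{tabular}{lcccccc}
\hline
$x$ & $10^{-2}$ & $10^{-3}$ & $10^{-4}$ & $10^{-5}$ & $10^{-6}$ & $10^{-7}$\\
\hline
$xg^p$ & 8.107 & 31.50 & 92.87 & 235.3 & 539.1 & 1148\\
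\hline
$x_0=10^{-2}$ & & 0.47 & 0.31 & 0.19 & 0.11 & 0.04\\
$x_0=10^{-3}$ & & & 0.76 & 0.64 & 0.53 & 0.45\\
$x_0=10^{-4}$ & & & & 0.88 & 0.80 & 0.72\\
$x_0=10^{-5}$ & & & & & 0.93 & 0.88\\
\hline
\end{tabular}
\end{table}

For example, if the input ratios are at least $r$ down to $x_0=10^{-3}$, no continuation to smaller $x$ can bring $R_G(10^{-5},Q^2)$ below $0.64\,r$ at this scale. These numbers refer to the benchmark proton, and the exact floor (\ref{floor}) can only be higher.

The representation (\ref{avg}) also gives a test of the DGLAP picture. Take two scales $Q_1<Q_2$ that satisfy the conditions of the theorem, with positive proton densities at $Q_1$. Then
\begin{equation}
R_G(x,Q_2^2)\ge\inf_{\xi\ge x}\min\{R_G(\xi,Q_1^2),\,R_\Sigma(\xi,Q_1^2)\}.
\end{equation}
NLO evolution thus cannot produce a gluon suppression deeper than one already present at the lower scale.

This does not settle the interpretation of the BRAHMS data. They probe scales close to $Q_0$, and NLO cross sections involve coefficient functions of both signs. It does show that any strong shadowing invoked there must weaken at higher scales at least to the floor (\ref{floor}), whatever fit function is used.

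\section*{Appendix. Proof of the lemma}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $S$ denote the function $S_2(z)$ of \cite{EV}. Then
\[
\sigma\equiv\tfrac12y^2-S=\int_z^1\frac{2\ln(1/v)}{1+v}\,dv,\qquad
0\le S\le\tfrac12y^2,\qquad
\zeta_2-2z(1+y)\le\sigma\le\zeta_2w .
\]
The inequalities $2w/(1+z)\le y\le w/\sqrt z$, and the same with $z\leftrightarrow w$, give
\begin{equation}\label{el}
w\le y,\quad zy\le\tfrac12w(1+z),\quad zy^2\le w^2,\quad
yL\le\sqrt{zw}\le\tfrac12,\quad L\le z+zL .
\end{equation}
Define
\[
p_q=\frac{1+z^2}w,\qquad zp_g(z)=1-z+2z^2+\frac{z^4}{1-z},\qquad p=z^2+w^2,\qquad u=1+w^2 .
\]
For $z<1$ and three colours, the kernels of \cite{CFP,EV} can be arranged as
\begin{align*}
P_{qq}&=\tfrac43\theta p_q+aX_q+bZ_q,& P_{gg}&=6\theta p_g+aX_g+bZ_g,\\
zP_{gq}&=\tfrac43(u+aY+bY'),& P_{qg}&=n_f\left(p+\tfrac12aV\right),
\end{align*}
with
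\begin{align*}
X_q={}&p_q\left(2y^2-\tfrac{14}3y-\tfrac{32}9yL\right)+\tfrac89(3z-1)y-\tfrac89(1+z)y^2
+\tfrac{152}9w-\tfrac49\tfrac{1+z^2}{1+z}S,\\
Z_q={}&\tfrac89yp_q-\tfrac{16}9w+\tfrac83\Pi,\\
\Pi={}&\tfrac{w}{9z}(20+2z+56z^2)-\left(1+5z+\tfrac83z^2\right)y-(1+z)y^2,\\
X_g={}&\tfrac{243}2w-67(z^{-1}-z^2)+(75-33z+132z^2)y+36(1+z)y^2\\
&+9(y^2-4yL)\,p_g(z)+18S\,p_g(-z),\\
Z_g={}&-\tfrac{w}{9z}(62+200z+158z^2)+\left(12+\tfrac{52}3z\right)y-\tfrac83(1+z)y^2,\\
Y={}&z\left(6+\tfrac{37}6z+\tfrac{44}3z^2\right)+\tfrac13(100+31z+24z^2)zy+\tfrac13(14+11z)zy^2\\
&+3(u+4z)\sigma-\tfrac{10}3z^2L+u\left(\tfrac53L^2-7L-6yL-3\zeta_2+\tfrac32\right),\\
Y'={}&u\left(\tfrac43L-\tfrac{20}9\right)-\tfrac43z^2,\\
V={}&\tfrac{40}{3z}+66-\tfrac{22}3z-\tfrac13(178-2\zeta_2)p-\tfrac13(30+128z+296z^2)y\\
&-\tfrac13(23+62z+2z^2)y^2+6(p+4z)S+\tfrac83(5zw-2py)L-\tfrac{10}3pL^2 .
\end{align*}
The $\delta$-terms give $B=\frac72-\frac13n_f+39.205\,a-2.187\,b$, so that
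\begin{equation}\label{B}
B-\gamma_Ec\ge27a-0.1 .
\end{equation}

\noindent
{\it Part (a).} Using $1+z\le p_q$, $S\le y^2/2$ and $yL\le1/2$,
\[
X_q-\tfrac{152}9w\ge p_q\left(\tfrac89y^2-\tfrac{50}9y-\tfrac{16}9\right)\ge-10.5\,p_q .
\]
By (\ref{el}), $\Pi\ge w^3(13-24z)/(18z)\ge-0.06$. Since $152a\ge16b$,
\[
P_{qq}\ge\left(\tfrac43-5.9a\right)p_q-0.02\ge0.9\,p_q\ge0.9/y .
\]

\noindent
{\it Part (b).} Write $z(P_{gg}-P_{qq}-c/y)=\theta E+aX+bZ$, with $X=z(X_g-X_q)$ and $Z=z(Z_g-Z_q)$. From $1/y\le(1+z)/2w$,
\[
E=z\left(6p_g-\tfrac43p_q\right)-\frac{10z}{3y}\ \ge\ \bar E\equiv6-9z+\tfrac{22}3z^2-6z^3 .
\]
In $X$, put $S=y^2/2-\sigma$ in $X_g$, drop the non-negative $S$-term coming from $X_q$, and use $zp_q=z+z^2+2z^3+2z^4/w$. The remaining terms are bounded as follows.
\begin{itemize}
\item
The coefficient of $y^2$ is at least $16z+34z^2-4z^3+z^4[5/w-9/(1+z)]\ge0$.
\item
The $\sigma$-terms are at least $18\sigma\ge18\zeta_2-36z-36zy$.
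\item
The terms linear in $y$, including this $-36zy$, are at least $zw(39-36z+132z^2)+\frac{14}3z(1+z^2)$.
\item
The $yL$-terms are at least $-yL(36-39z+69z^2+29z^4/w)\ge-\frac12(36-39z+69z^2)-29z^3L$.
\end{itemize}
Adding the polynomial part $(\frac{243}2-\frac{152}9)zw-67(1-z^3)$ gives
\[
X\ge-55.4+131.7z-214.1z^2+239.6z^3-132z^4-29z^3L .
\]
In $Z$ the $y^2$-terms cancel. The bounds $y\ge w$ and $zyp_q\le1+z^2$ give
\[
Z\ge-\tfrac{w}{27}(346+172z+94z^2)-\tfrac89(1+z^2).
\]
The coefficients of $a$ and $b$ in $\theta\bar E+aX+bZ$ therefore obey
\begin{align*}
\left(\tfrac{67}6-3\zeta_2\right)\bar E+X&\ge-18.1w-41z^4-29z^3L+z\,(57.5-168.4z+202.2z^2-91z^3),\\
-\tfrac{10}9\bar E+Z&\ge-20.4+16.4z-6.2z^2+10.1z^3 .
\end{align*}
The cubic in the first line decreases to $0.3$ at $z=1$ and can be dropped. The cubic in the second line is negative. With $a\le1/16$ and $b\le1/8$ we get
\[
\theta E+aX+bZ\ge0.6-z\varepsilon+(1.718-5.819z+6.558z^2-2.238z^3).
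\]
The last cubic is positive on $[0,1]$, with minimum $0.09$ at $z=0.68$. This proves the inequality in (b). Further, $\|\varepsilon\|=\frac54+\frac{425}{12}a$, which with (\ref{B}) gives $\|\varepsilon\|-B+\gamma_Ec<1.9$. Finally $z^2yL\le z^2\sqrt{zw}\le0.26$, so
\[
[\varepsilon]\le\frac{2.5}{2e}+\frac1{16}\left(\frac{41}{3e}+29\cdot0.26\right)<1.3 .
\]

\noindent
{\it An auxiliary bound.} Let $j=\max(L^2-13.5,\,0)$. We claim that
\begin{equation}\label{j}
j\le\tfrac25h_{2/3}=4.726\ldots\,y^{-1/3}e^{-64y}.
\end{equation}
Where $j>0$ one has $y\le1.013\,e^{-L}$, so it suffices to show
\[
\ln(L^2-13.5)-L/3+65e^{-L}\le1.54 .
\]
The first two terms together never exceed $1.26$, which settles $L\ge5.5$. For $L\le5.5$, replace the concave logarithm by its tangent at $L=4.7$. The resulting function is convex, and it is below $1.46$ at both $L=3.67$ and $L=5.5$.

\medskip\noindent
{\it Part (c).} With $y\ge w$, the first two terms of $Y$ are at least
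\[
z\left(\tfrac{118}3-\tfrac{101}6z+\tfrac{37}3z^2-8z^3\right)\ge26.8z .
\]
With $L\le z+zL$ and $u\ge1$,
\[
u\left(\tfrac53L^2-7L\right)-\tfrac{10}3z^2L\ge u\left(\tfrac53L^2-\tfrac{31}3zL-7z\right)\ge-zu(7+16.1z)\ge-23.1z .
\]
Hence $Y\ge-6.5u$. Also $Y'\ge-\frac{20}9u-\frac43$, so $u+aY+bY'\ge0.31u-\frac16>0$.

For the upper bound drop $-6uyL$ and use $bY'\le\frac{10}3auL$. The terms containing $L$ are then at most
\[
a\left[u\left(\tfrac53L^2-\tfrac{11}3L\right)-\tfrac{10}3z^2L\right].
\]
This is non-positive for $L\le2.2$. For $L\ge2.2$ one has $\frac{10}3z^2\ge2.6u$, so it is at most $\frac53auL(L-3.72)$. If this is positive, then $L(L-3.72)\le j$ and $u/z\le1.026$. These terms thus contribute at most $j/7$ to $P_{gq}$.

The other terms of $Y$ are bounded in two ranges. For $z\le\frac12$, use $zy\le1/e$, $zy^2\le4/e^2$ and $\sigma\le\zeta_2w$ to get the bound $28.3+13z-3.43u$. For $z\ge\frac12$, use $zy\le w$, $zy^2\le w^2$ and $\sigma\le\zeta_2w$ to get
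\[
47.9-22.6z-3.7z^2+5.4z^3-3.43u\le36.4-3.43u .
\]
In both ranges, $u$ plus $1/16$ of the bound is below $27/8$. So $P_{gq}\le9/(2z)+j/7$, and (\ref{j}) gives (c).

\medskip\noindent
{\it Part (d).} Dropping $S$ and using (\ref{el}), the terms of $V$ without $L$ are at least $q(z)/z$, where
\[
q=0.66-19z+97.8z^2-114.5z^3+48.6z^4 .
\]
For $z\le\frac12$ we have $q/z\ge0.66/z+52.7z-19\ge-7.3$, and the $L$-terms are at least $-4.3p$. Since $p\ge\frac12$, this gives $V\ge-19p$ and $P_{qg}>0$.

For $z\ge\frac12$, the polynomial $q-13zp$ is concave and is positive at both ends of the interval. Also $5zw\ge2py$, because $p\le z$ and $y\le\sqrt2\,w$. Hence
\[
P_{qg}\ge n_f\,p\left[1+a\left(\tfrac{13}2-\tfrac53L^2\right)\right]\ge-\tfrac5{12}\,j ,
\]
and (\ref{j}) gives the first claim.

The same bound shows that $P_{qg}\ge0$ for $z\le0.97$, and that $P_{qg}\ge3p$ on $[0.5,0.85]$. That interval contributes more than $0.15$ to $\int z^4P_{qg}\,dz$. The negative part has size at most
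\[
\tfrac5{12}\int_0^1j\,dz=\tfrac56\left(1+\sqrt{13.5}\right)e^{-\sqrt{13.5}}<0.10 .
\]
This proves the second claim. \hfill Q.E.D.

\end{document}
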